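# A short proof that area-preserving disk maps have infinitely many positive hyperbolic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asaoka and Shibata proved that a non-degenerate area-preserving diffeomorphism of the closed disk with at least two interior periodic points has infinitely many positive hyperbolic periodic points. We give a short direct proof whose only input beyond textbook facts is Brouwer's lemma on homeomorphisms of the plane. There is no case analysis and no Lefschetz counting. The boundary circle is never used, so the theorem holds on the open disk with no boundary hypothesis. The proof also shows that the number of positive hyperbolic orbits grows at least quadratically with the period.

## 1. Introduction

Let $D$ be the open unit disk. A diffeomorphism $f$ is *non-degenerate* if, for every $n\ge1$ and every fixed point $z$ of $f^n$, the map $df^n_z$ does not have the eigenvalue $1$. "Period" always means least period. A point $z$ of period $n$ is *positive hyperbolic* if the eigenvalues of $df^n_z$ are real and positive.

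**Theorem 1.** *Let $\omega$ be an area form on $D$ of finite total area, and let $f$ be a non-degenerate $C^1$ diffeomorphism of $D$ with $f^*\omega=\omega$. If $f$ has at least two periodic points, then it has infinitely many positive hyperbolic periodic points.*

### Previous results

Franks [F92, F96] showed that such a map has infinitely many periodic points. This does not determine their type. For instance, it does not exclude a period-doubling cascade of saddles with negative eigenvalues.

Asaoka and Shibata [AS23, Theorem 1.1] proved Theorem 1 under the additional assumption that $f$ extends to a diffeomorphism of the closed disk that is also non-degenerate on the boundary. Their proof has two parts.

1. Franks' generalized Poincaré–Birkhoff theorem [F88b, F92] is applied in four cases, distinguished by rotation numbers and by the number of fixed points. This shows that $f$ or $f^2$ has infinitely many points of odd period.
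2. Two counting lemmas then yield positive hyperbolic points. They rest on the Lefschetz formula and on the indices of boundary fixed points.

In [AS26] the same authors treat compact surfaces of any genus, for maps with infinitely many periodic points. They assume a continuous extension to the boundary with finitely many periodic points there, all of index $0$ or $-1$. In genus zero the proof again combines Franks' theorem, a case analysis and two Lefschetz counting lemmas.

Liu, Wang and Yan [LWY] proved quadratic growth of the number of periodic orbits for area-preserving annulus maps with a periodic point. They obtain the same growth for orbits of odd period when there is one such orbit. Their proof uses transverse foliations as well as Franks' theorem, and these counts do not distinguish the types of the orbits.

### What is new

The main contribution is the proof in Section 3. It dispenses with the case analysis, both counting lemmas and the boundary indices. It quotes no theorem of Poincaré–Birkhoff type. It uses only Brouwer's lemma, on which Franks' theorem, and hence each earlier proof, already depends.

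The idea is to collapse the boundary of the disk to a fixed point $*$ and to use *that point* as the source of the twist. We then look for periodic points with a prescribed non-integer rotation number. Since $*$ is not among them, all of them are smooth and non-degenerate, and their indices cancel among themselves. One of them therefore has index $-1$. A suitable choice of iterate at the outset ensures that it is positive hyperbolic for $f$ itself.

The argument also gives more than [AS23, Theorem 1.1]. It needs no extension to the boundary, and it gives a quadratic lower bound (Corollary 3). We do not treat the other surfaces covered by [AS26].

Several ingredients are borrowed. Collapsing the boundary and blowing up two fixed points appears in [AS26], as does a different minimization over powers of $2$. Step 3 is Franks' argument with positively and negatively returning disks [F88a], which is very short in our situation. Step 4 is Poincaré's index argument [P]. Counting orbits by counting fractions goes back to Neumann [N].

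## 2. Classical tools

**Index.** The index of an isolated fixed point of a planar map $h$ is the winding number of $h(z)-z$ around it. If $h$ preserves an area form and the fixed point is non-degenerate with derivative $M$, then $\det M=1$ and the index is the sign of $\det(M-I)=2-\operatorname{tr}M$. Hence:

> **(I)** Either the index is $-1$ and the eigenvalues of $M$ are positive and different from $1$, or the index is $+1$ and $M$ has no positive eigenvalue.

**Rotation number.** Let $\Phi$ be an increasing homeomorphism of $\mathbb R$ commuting with $x\mapsto x+1$, and let $\rho=\lim_n\Phi^n(x)/n$ be its rotation number. For integers $\ell\ge1$ and $k$ we have the following [KH, §11.1].

> **(R)** If $\ell\rho=k$, then $\Phi^\ell(x)-x-k$ vanishes for some $x$. Otherwise it has the sign of $\ell\rho-k$ for every $x$.

**Brouwer's lemma** ([B]; see also [Bn], [Fa], [F88a, §1]). *If an orientation-preserving homeomorphism $h$ of the plane has a periodic point that is not fixed, then there is a simple closed curve, containing no fixed point, along which $h(z)-z$ has winding number $1$. In particular $h$ has a fixed point, and if the fixed points are isolated, one of them has positive index.*

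We use this lemma in a standard form due to Franks [F88a, Proposition 1.3], and recall the deduction for completeness. A set $U$ is *free* if $h(U)\cap U=\emptyset$. A *cycle* is a family $(U_i)_{i\in\mathbb Z/r}$, $r\geq 1$, of free open topological disks, any two equal or disjoint, such that for each $i$ there is $n_i\ge1$ with $h^{n_i}(U_i)\cap U_{i+1}\ne\emptyset$.

**Lemma 2.** *Let $h$ be an orientation-preserving homeomorphism of the plane whose fixed points, if any, are isolated. If $h$ has a cycle, then it has a fixed point of positive index.*

*Proof.* Take a cycle with $\sum n_i$ minimal, and points $x_i\in U_i$ with $h^{n_i}(x_i)\in U_{i+1}$. By minimality the $U_i$ are distinct, and the points $h^j(x_i)$ with $0<j<n_i$ lie in none of them. Choose a homeomorphism $\varphi$, compactly supported in $\bigcup U_i$, that preserves each $U_i$ and sends $h^{n_i}(x_i)$ to $x_{i+1}$. Then $x_0$ is periodic for $\varphi\circ h$. Since the $U_i$ are free, $\varphi\circ h$ has the same fixed points as $h$ and agrees with $h$ near them. In particular $x_0$ is not fixed. Apply Brouwer's lemma to $\varphi\circ h$. ∎

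## 3. Proof of Theorem 1

### Step 1. An iterate and two fixed points

Among all $N\ge1$ for which $f^N$ has at least two fixed points, choose one with the fewest factors of $2$. Put $g=f^N$. This map preserves orientation, and its fixed points are isolated.

A small disk around a non-fixed point of $g$ is free. By Poincaré recurrence it is a cycle by itself. By Lemma 2 and (I), $g$ has a fixed point $p$ such that $dg_p$ has no positive eigenvalue. Let $q$ be any other fixed point of $g$.

### Step 2. The annulus

Extend $g$ to the one-point compactification $D\cup\{*\}$ by $g(*)=*$. Identify this space with the Riemann sphere, diffeomorphically on $D$, so that $p=0$ and $q=\infty$. The polar coordinates $(x,y)\mapsto \frac{y}{1-y}e^{2\pi ix}$ identify the complement of $\{p,q\}$ with the interior of
$$A=\mathbb R/\mathbb Z\times[0,1].$$
Since $g$ and $g^{-1}$ are differentiable at $p$ and $q$, the map $g$ extends to a homeomorphism of $A$. It acts on the circles $y=0$ and $y=1$ as $dg_p$ and $dg_q$ act on rays. It preserves the finite measure given by $\omega$, which is positive on nonempty open sets. Note that $*$ is an *interior* fixed point of $A$.

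Let $o\in\mathbb R\times(0,1)$ be a lift of $*$, and let $G$ be the lift of $g$ to $\mathbb R\times[0,1]$ that fixes $o$. It commutes with $T(x,y)=(x+1,y)$. Let $\rho_0$ and $\rho_1$ be the rotation numbers of $G$ on the lines $y=0$ and $y=1$. Since $dg_p$ fixes no ray, (R) gives $\rho_0\ne0$. Replacing $x$ by $-x$ if necessary, we may assume $\rho_0>0$.

Let $\ell\ge3$ be any odd integer so large that $\ell\rho_0>2$ and $\ell\rho_1\neq1$, and put
$$H=T^{-1}G^\ell .$$
By (R) and the choice of $G$:

* **(a)** $H$ moves every point of the line $y=0$ to the right by more than $1$;
* **(b)** $H$ has no fixed point on the line $y=1$;
* **(c)** $H(o)=T^{-1}o$.

### Step 3. $H$ has a fixed point

Suppose not. By Lemma 2, $H$ has no cycle in the open strip $S=\mathbb R\times(0,1)$.

Call an open rectangle $B=I\times J\subset S$ a *box* if it is free for $H$ and $I$ has length at most $1$. Boxes cover $S$, and the translates $T^kB$ of a box are pairwise disjoint boxes. By Poincaré recurrence in $A$, the set
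$$K(B)=\{k\in\mathbb Z:\ H^n(B)\cap T^kB\neq\emptyset\ \text{ for some } n\ge1\}$$
is nonempty. It does not contain $0$, since otherwise $B$ would be a cycle. Nor does it contain both $a>0$ and $-b<0$, since otherwise $b$ steps of $+a$ followed by $a$ steps of $-b$ would give a cycle of translates of $B$. So all elements of $K(B)$ have the same sign, which we call the sign of $B$.

If two boxes $B$ and $B'$ meet, then $B\cap B'$ is a box and $K(B\cap B')\subset K(B)\cap K(B')$, so their signs agree. Since $S$ is connected, all boxes have the same sign.

By (c), a box containing $o$ is negative. On the other hand, let $B=(0,1)\times(0,\varepsilon)$ with $\varepsilon$ small. By (a), $H(B)\subset\{x>1\}$, so $B$ is a box. The open set $H(B)$ contains points with $y<\varepsilon$, so it meets $T^kB$ for some $k\ge1$. Thus $B$ is positive, a contradiction.

### Step 4. $H$ has a fixed point of index $-1$

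The vector field $V(\zeta)=H(\zeta)-\zeta$ descends to $A$. By (a), (b) and (c), it vanishes neither on $\partial A$ nor at $*$. Its zeros are therefore fixed points of $f^{N\ell}$ in $D\setminus\{p,q\}$. They are non-degenerate, so there are finitely many, and each has index $\pm1$.

On each boundary circle $V$ is horizontal and nonzero, so its winding number there is $0$. Hence the indices of the zeros sum to $0$. By Step 3 there is a zero, so there is a zero $z$ of index $-1$.

### Step 5. The point $z$ is positive hyperbolic for $f$

A lift $\tilde z$ of $z$ satisfies $G^\ell\tilde z=T\tilde z$. If $d$ is the period of $z$ under $g$, then $d\mid\ell$ and $G^d\tilde z=T^k\tilde z$ for some integer $k$. Thus $k\cdot(\ell/d)=1$, and $d=\ell$.

The period $n$ of $z$ under $f$ therefore satisfies $\ell\mid n$ and $n\mid N\ell$. In particular $n\geq3$, so $f^n$ has at least two fixed points, since it fixes the whole orbit of $z$. By the choice of $N$, the integer $n$ has at least as many factors of $2$ as $N$. Since $\ell$ is odd, $j=N\ell/n$ is odd.

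By (I), the eigenvalues of $(df^n_z)^j=df^{N\ell}_z$ are positive and different from $1$. So the eigenvalues of $df^n_z$ lie off the unit circle. They are real because their product is $1$, and they are positive because $j$ is odd.

Thus for every large odd $\ell$ there is a positive hyperbolic periodic point of $f$ in $D$ whose period is a multiple of $\ell$. There are therefore infinitely many such points. ∎

Restricting a diffeomorphism of the closed disk to its interior gives [AS23, Theorem 1.1].

## 4. Two consequences

**Corollary 3.** *Under the hypotheses of Theorem 1, there is $c>0$ such that, for all large $n$, the map $f$ has at least $cn^2$ positive hyperbolic orbits of period at most $n$.*

*Proof.* Keep $N$, $G$, $\rho_0$ and $\rho_1$ as above. Let $m\ge1$ and $\ell\ge3$ be coprime integers with
$$\ell\text{ odd},\qquad \ell\rho_0>m+1,\qquad \ell\rho_1\ne m. \tag{1}$$
Then $H=T^{-m}G^\ell$ satisfies (a), (b) and $H(o)=T^{-m}o$, so Steps 3 and 4 apply unchanged. In Step 5 the equation becomes $k\cdot(\ell/d)=m$, and coprimality again gives $d=\ell$. We obtain a positive hyperbolic point of $f$, of period at most $N\ell$, with a lift satisfying $G^\ell\tilde z=T^m\tilde z$.

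The $g$-orbit of this point determines $m/\ell$, and an $f$-orbit contains at most $N$ orbits of $g$. So it suffices to show that the number of coprime pairs satisfying (1) with $\ell\le L$ is at least a positive constant times $L^2$.

Put $\alpha=\rho_0/3$. Consider the pairs with $1\le m\le \alpha L$ and $\ell\in(L/2,L]$ odd. There are $\alpha L^2/4+O(L)$ of them, and for large $L$ they all satisfy $\ell\rho_0>m+1$. The number that are not coprime is at most
$$\sum_{\substack{3\le s\le L\\ s\text{ odd}}}\frac{\alpha L}{s}\Big(\frac{L}{4s}+1\Big)\le\frac{\alpha L^2}{8}+O(L\log L).$$
At most one coprime pair has $\ell\rho_1=m$. This leaves at least $\alpha L^2/8-O(L\log L)$ pairs. ∎

A *disk-like Birkhoff section* for a flow on a closed three-manifold $Y$ is an immersed closed disk with the following properties. Its boundary covers a periodic orbit $\gamma$. Its interior is embedded in $Y\setminus\gamma$, is transverse to the flow, and meets every trajectory in $Y\setminus\gamma$ in both forward and backward time.

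**Corollary 4.** *Let $\lambda$ be a non-degenerate contact form on a closed three-manifold. If its Reeb flow has a disk-like Birkhoff section and at least three simple periodic orbits, then it has infinitely many simple positive hyperbolic orbits.*

*Proof.* The first return map is a diffeomorphism of the open disk. It preserves the area form $d\lambda$, whose total area is finite by Stokes' theorem. Its periodic orbits correspond bijectively to the simple periodic Reeb orbits other than $\gamma$, with conjugate linearized return maps. So it is non-degenerate and has at least two periodic points, and Theorem 1 applies. ∎

In [AS23] this is proved for sections satisfying an extra boundary condition ("$\partial$-strong"). It is then deduced for standard contact lens spaces by using holomorphic curves to produce such a section. Because Theorem 1 has no boundary hypothesis, neither the extra condition nor that construction is needed.
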